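\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathcal{P}}

\title[Non-self-similar blowup for the Yang--Mills heat flow]{A short construction of non-self-similar blowup for the higher dimensional Yang--Mills heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Mills heat flow, Type II blowup, stability, maximum principle}

\begin{document}

\begin{abstract}
We study the $SO(d)$-equivariant Yang--Mills heat flow in dimension $d\ge 11$,
$$\partial_t u=\partial_r^2u+\frac{d+1}{r}\partial_r u-3(d-2)u^2-(d-2)r^2u^3 .$$
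By work of Bensouilah, Duong and Ghoul, and of Yi, for every integer $\ell\ge1$ it has solutions which concentrate the ground state $Q$ in finite time:
$$u(r,t)\sim\frac1{\lambda(t)}Q\Big(\frac r{\sqrt{\lambda(t)}}\Big),\qquad \lambda(t)= C(T-t)^{2\ell/\alpha},\qquad \alpha=\alpha(d)\in(1,2).$$
We give a short and self-contained proof of this result. It also shows that the regime $\ell=1$ is stable under all small bounded perturbations, and that $\ell-1$ parameters suffice in general.

The proof rewrites the flow as a heat equation with a monotone absorption term. One weighted $L^2$ inequality and a few explicit barriers then replace modulation theory and the spectral analysis near $Q$.
\end{abstract}

\maketitle

\section{Introduction}

The Yang--Mills heat flow is the gradient flow of the energy $\int|F_A|^2$, where $F_A$ is the curvature of a connection $A$ over a $d$-dimensional manifold. The energy is scale invariant when $d=4$. On closed manifolds, smooth solutions are global for $d=2,3$ \cite{Ra} and for $d=4$ \cite{Wa}. For $d\ge5$ they can become singular in finite time \cite{Gr}.

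We work on the trivial $SO(d)$-bundle over $\R^d$, with connections of the form $A_k^{ij}(x,t)=u(|x|,t)(\delta_k^ix^j-\delta_k^jx^i)$. The flow then becomes (see \cite{Gr,BDG})
\begin{equation}\label{eq:u}
\partial_t u=\partial_r^2u+\frac{d+1}{r}\partial_r u-3(d-2)u^2-(d-2)r^2u^3,\qquad r\in\R_+ .
\end{equation}
This is a semilinear heat equation for a radial function on $\R^{d+2}$, and it is locally well posed in $L^\infty$ (Lemma \ref{lem:cauchy}). The \emph{ground state} $Q$ is the steady state with $Q(0)=-1$ and $Q'(0)=0$. By scaling, $Q_\lambda(r)=\lambda^{-1}Q(r/\sqrt\lambda)$ is a steady state for every $\lambda>0$.

For $5\le d\le9$ there are self-similar blowup solutions \cite{Ga,We}, and the explicit ones of \cite{We} are stable \cite{DS,GS}. For $d\ge10$ there are none \cite{BW}. For $d\ge11$, non-self-similar (Type II) blowup solutions were constructed by Yi \cite{Yi} and by Bensouilah, Duong and Ghoul \cite{BDG}. Their speeds are expressed through
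\begin{equation}\label{eq:alpha}
\gamma=\tfrac12\big(d-\sqrt{d^2-12d+24}\big),\qquad \alpha=\gamma-2 .
\end{equation}
Our purpose is to give a short proof of the two main theorems of \cite{BDG}, in the following form.

\begin{theorem}[Stable blowup]\label{thm:stable}
Let $d\ge11$. There are $u_*\in C_0^\infty((0,\infty))$ and $\delta>0$ with the following property. If $\|u_0-u_*\|_{L^\infty}\le\delta$, then the solution of \eqref{eq:u} with initial datum $u_0$ blows up at a finite time $T=T(u_0)$, and
\begin{equation}\label{eq:profile}
u(r,t)=\frac1{\lambda(t)}Q\Big(\frac r{\sqrt{\lambda(t)}}\Big)+\tilde u(r,t),\qquad \lim_{t\to T}\lambda(t)\|\tilde u(\cdot,t)\|_{L^\infty(\R_+)}=0,
\end{equation}
where $\lambda(t)=C(u_0)(T-t)^{2/\alpha}$ and $C(u_0)>0$.
\end{theorem}

\begin{theorem}[Blowup at the higher speeds]\label{thm:higher}
Let $d\ge11$ and let $\ell\ge2$ be an integer. There are $u_*\in C_0^\infty((0,\infty))$, a subspace $E\subset C_0^\infty((0,\infty))$ of dimension $\ell-1$, and $\delta>0$ with the following property. For every $h$ with $\|h\|_{L^\infty}\le\delta$ there is $\psi\in E$ such that the solution of \eqref{eq:u} with initial datum $u_0=u_*+\psi+h$ blows up at a finite time $T$ and satisfies \eqref{eq:profile} with
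$$\lambda(t)=C(u_0)(T-t)^{2\ell/\alpha},\qquad C(u_0)>0 .$$
In particular, $h=0$ gives such a solution with $u_0\in C_0^\infty$.
\end{theorem}

The perturbations need not be smooth or decay at infinity. Theorem \ref{thm:stable} therefore also gives stability in the weighted $L^\infty$ spaces used in \cite{BDG}.

\begin{remark}[Related results and borrowed ideas]
Blowup of this kind goes back to Herrero and Vel\'azquez \cite{HV}. For the harmonic map heat flow it was obtained by Biernat and Seki \cite{BS}, and with stability by Ghoul, Ibrahim and Nguyen \cite{GIN}. The proof in \cite{Yi} follows \cite{GIN}. It uses high order approximate solutions, modulation and energy estimates, and it also controls high Sobolev norms of the error, which we do not consider. The proof in \cite{BDG} diagonalises the time dependent linearisation at $Q_\lambda$, and combines this with modulation and pointwise semigroup bounds.

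The scheme closest to ours is that of \cite{HV,BS}. From it we take the expansion in Laguerre polynomials around the singular steady state, the use of barriers built on the ground state near the origin, and the selection of the data by a topological argument. For the exit time form of that argument, and for the use of the blowup time as a parameter to obtain stability, see \cite{BK,MZ}. Removing an inverse square potential by multiplying by a power of $r$ is classical; see for instance \cite{VZ}. Our trapping condition is a cone condition as in the theory of inertial manifolds \cite{MS}. Proving convergence through the almost monotonicity of the distance to every possible limit is Monneau's device \cite{Mo}.
\end{remark}

\begin{remark}[What makes the proof short]
In \cite{HV,BS,BDG} the nonlinear term is estimated through pointwise bounds in several regions, which must be propagated together with the spectral information. Here we use its sign instead. This yields an $L^2$ estimate which requires no pointwise bound, and the same monotonicity lets us compare the solution with the ground state directly. The outside tools are the completeness of the Laguerre polynomials, Brouwer's theorem, and the standard linear theory of the heat equation. No result of the papers above is used.
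\end{remark}

\begin{remark}[Structure of the paper]
Section \ref{sec:setting} introduces the variables, and Section \ref{sec:strategy} explains the plan. Section \ref{sec:spectral} recalls the spectrum of one explicit operator. In Section \ref{sec:proof} both theorems are deduced from three a priori estimates, which are proved in Sections \ref{sec:energy} and \ref{sec:max}. Section \ref{sec:ground} treats the ground state, and the appendix treats the Cauchy problem.
\end{remark}

\section{Mathematical setting}\label{sec:setting}

Fix $d\ge11$ and an integer $\ell\ge1$, and put
$$m=d-2,\qquad N=d-2-2\alpha,\qquad \kappa=2\ell-\alpha,\qquad \Delta_N=\partial_r^2+\frac{N-1}{r}\partial_r .$$
Constants $C$ depend only on $d$ and $\ell$, unless a subscript indicates otherwise. The number $\alpha$ is the smaller root of $x^2-(d-4)x+d-2$. This polynomial equals $3$ at $x=1$ and $(129-12d)/16<0$ at $x=7/4$. Hence
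\begin{equation}\label{eq:numbers}
1<\alpha<\tfrac74,\qquad \kappa>0,\qquad N-2-2\alpha=d-4-4\alpha>0 .
\end{equation}

We use the following routine facts, proved in Appendix \ref{app}. A solution is understood to satisfy Duhamel's formula on $\R^{d+2}$ and to be bounded on compact time intervals.

\begin{lemma}[Cauchy problem]\label{lem:cauchy}
Each $u_0\in L^\infty(\R_+)$ generates a unique maximal solution of \eqref{eq:u}, defined on $[0,T_{\max})$. Moreover:
\begin{itemize}
\item[(i)] If $T_{\max}<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T_{\max}$.
\item[(ii)] If $t_1<T_{\max}$, then the data-to-solution map is defined near $u_0$ and continuous from $L^\infty(\R_+)$ to $L^\infty(\R_+\times[0,t_1])$.
\item[(iii)] For $t>0$ the solution is smooth, and $\partial_tu,\partial_ru,\partial_r^2u$ grow at most polynomially in $r$, locally uniformly in $t$. As $t\to0$, $u(t)-e^{t\Delta}u_0\to0$ locally uniformly.
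\end{itemize}
\end{lemma}

\subsection{An equation with absorption}
The function $w=1+r^2u$ solves
\begin{equation}\label{eq:w}
\partial_tw=\partial_r^2w+\frac{d-3}{r}\partial_rw+\frac m{r^2}(w-w^3).
\end{equation}
By the equation for $\alpha$, multiplication by $r^\alpha$ removes the term $mw/r^2$. Thus
\begin{equation}\label{eq:v}
v=r^\alpha+r^\gamma u\qquad\text{solves}\qquad \partial_tv=\Delta_Nv-m\,r^{-2-2\alpha}v^3,\qquad v(0,t)=0 .
\end{equation}
The equation is odd in $v$, and the nonlinearity is decreasing. We shall apply the maximum principle in the following form.

\begin{lemma}[Comparison]\label{lem:comp}
Let $\Omega=\{t_0<t<t_1,\ 0<r<R(t)\}$, where $R$ is continuous and positive, or $R\equiv\infty$. Let $g$ be smooth in $\Omega$, with $|g|\le M(1+r)^M$ for some $M$. Assume that $\partial_tg\le\Delta_Ng$ wherever $g>0$, and that $\limsup g\le0$ at each point of the parabolic boundary, which includes the axis $r=0$. Then $g\le0$.
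\end{lemma}

\begin{proof}
For $K$ large, $e^{Kt}(1+r^2)^M$ is a strict supersolution of $\partial_t-\Delta_N$. So for $\sigma>0$ and $t_2<t_1$, the function $g-\sigma e^{Kt}(1+r^2)^M$ has no positive maximum in $\Omega\cap\{t\le t_2\}$. Let $\sigma\to0$.
\end{proof}

When $t_0=0$, Lemma \ref{lem:cauchy}(iii) shows that it is enough to check the initial inequality almost everywhere, on an interval slightly larger than $(0,R(0))$.

The steady states of \eqref{eq:v} are best labelled by their limit at infinity. The next lemma is proved in Section \ref{sec:ground}.

\begin{lemma}[Ground state]\label{lem:ground}
The function $Q$ is global and bounded, and $-\xi^{-2}<Q(\xi)<0$ for $\xi>0$. There is $q_0>0$ such that the steady states
$$V_a(r)=r^\alpha+r^\gamma Q_{\lambda_a}(r),\qquad \lambda_a=(a/q_0)^{2/\alpha},\qquad a>0,$$
of \eqref{eq:v} satisfy, for $r>0$,
$$0<V_a\le\min(a,r^\alpha),\qquad 0<\partial_aV_a<1,\qquad V_a(r)/a\to1\ \text{ as }r^\alpha/a\to\infty .$$
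\end{lemma}

\subsection{Similarity variables}
Given a trial blowup time $T\in[\frac12,2]$ and an amplitude $\eps\in(0,1)$, we write
\begin{equation}\label{eq:sim}
s=T-t,\qquad y=\frac r{\sqrt s},\qquad \tau=\log\frac Ts,\qquad v(r,t)=\eps s^\ell z(y,\tau).
\end{equation}
The function $z$ is defined on the interval $0\le\tau<\tau_{\max}$ that corresponds to $0\le t<\min(T,T_{\max})$. It solves
\begin{equation}\label{eq:z}
\partial_\tau z=\cL z-\mu(\tau)\,y^{-2-2\alpha}z^3,\qquad \cL=\Delta_N-\frac y2\partial_y+\ell,
\end{equation}
where
\begin{equation}\label{eq:mu}
0<\mu=m\eps^2s^\kappa\le C\eps^2e^{-\kappa\tau}.
\end{equation}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of
$$L^2_\rho=L^2(\R_+,\rho\,dy),\qquad \rho(y)=y^{N-1}e^{-y^2/4}.$$

\section{Strategy of the proof}\label{sec:strategy}

The kernel of $\cL$ contains a polynomial $\phi$ of degree $2\ell$ with $\phi(0)=1$. We look for solutions with $z(\tau)\to c\phi$ for some $c>0$. For such a solution, $v\approx c\eps s^\ell$ when $r/\sqrt s$ is small but fixed. Closer to the origin, $v$ should follow the steady state $V_a$ with the same height $a=c\eps s^\ell$. Its scale $\lambda_a$ is the speed in the theorems.

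\emph{The $L^2$ estimate.} The nonlinear term in \eqref{eq:z} is not small near $y=0$. However, if we test the equation against $z-q$, where $q$ is a polynomial, Young's inequality gives
\begin{equation}\label{eq:young}
z^3(q-z)\le\tfrac14q^4 .
\end{equation}
The right-hand side does not contain $z$, and $y^{-2-2\alpha}q^4\rho$ is integrable by \eqref{eq:numbers}. So the nonlinear term costs only $O(\mu)$. With Brouwer's theorem, this produces a solution such that $z\to c\phi$ in $L^2_\rho$.

\emph{The pointwise estimates.} Away from $y=0$, the $L^2$ information becomes pointwise by parabolic smoothing. This gives boundary values on parabolas $r=\text{const}\cdot\sqrt s$. Inside them we compare $v$ with $V_{a(t)}$, first to exclude blowup before $T$, and then to identify the profile.

\emph{Stability.} The operator $\cL$ has $\ell$ unstable modes. One of them is adjusted by the choice of $T$. When $\ell=1$, the initial datum therefore needs no adjustment.

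\section{Spectral analysis}\label{sec:spectral}

Let $\cP_k$ be the space of even polynomials of degree at most $2k$, with $\cP_{-1}=\{0\}$. Set
$$\phi_k(y)=\sum_{j=0}^k\binom kj\frac{(-y^2/4)^j}{\frac N2(\frac N2+1)\cdots(\frac N2+j-1)},\qquad \phi=\phi_\ell .$$
Thus $\phi_k(0)=1$, and $\phi_k$ is a multiple of the Laguerre polynomial $L_k^{(N/2-1)}(y^2/4)$. It is classical \cite[\S5.1 and \S5.7]{Sz} that $(\phi_k)_{k\ge0}$ is an orthogonal basis of $L^2_\rho$ and that
$$\cL\phi_k=(\ell-k)\phi_k .$$

Call $f\in C^2((0,\infty))$ \emph{admissible} if $f$, $yf'$ and $y^2f''$ are bounded near $0$ and grow at most polynomially. Since $N>4$, admissible functions satisfy $\cL f\in L^2_\rho$, and integration by parts gives
\begin{equation}\label{eq:parts}
\langle\cL f,g\rangle=\ell\langle f,g\rangle-\langle f',g'\rangle .
\end{equation}

\begin{lemma}[Spectral gap]\label{lem:gap}
If $f\in\cP_{\ell-1}$, then $\langle\cL f,f\rangle\ge\|f\|^2$. If $f$ is admissible and orthogonal to $\cP_\ell$, then $\langle\cL f,f\rangle\le-\|f\|^2$.
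\end{lemma}

\begin{proof}
The first claim follows from the eigenvalues. By \eqref{eq:parts}, $\langle f',\phi_k'\rangle=k\langle f,\phi_k\rangle$ for admissible $f$. In particular the $\phi_k'$ are orthogonal, with $\|\phi_k'\|^2=k\|\phi_k\|^2$. If $f\perp\cP_\ell$, Bessel's inequality gives
$$\|f'\|^2\ge\sum_{k>\ell}k\,\frac{\langle f,\phi_k\rangle^2}{\|\phi_k\|^2}\ge(\ell+1)\|f\|^2 .$$
Now use \eqref{eq:parts} with $g=f$.
\end{proof}

By Lemma \ref{lem:cauchy}(iii), $z(\tau)$ is admissible for $\tau>0$. The map $\tau\mapsto z(\tau)\in L^2_\rho$ is continuous on $[0,\tau_{\max})$ and $C^1$ on $(0,\tau_{\max})$. We decompose
$$z=z_++b(\tau)\phi+z_-,\qquad z_+\in\cP_{\ell-1},\qquad z_-\perp\cP_\ell,$$
and define, for $c\in\R$,
\begin{equation}\label{eq:XY}
X=\|z_+\|^2,\qquad Y_c=\|z-z_+-c\phi\|^2,\qquad Y=Y_1 .
\end{equation}
Note that $X+Y_c=\|z-c\phi\|^2$.

\section{Proof of the theorems without technical details}\label{sec:proof}

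We treat all $\ell\ge1$ together; Theorem \ref{thm:stable} is the case $\ell=1$, $E=\{0\}$ of Theorem \ref{thm:higher}. Fix $y_0\in(0,1)$ such that $\phi\ge\frac34$ on $[0,2y_0]$. Three small constants are chosen in this order: first $\eta$, then $\eps$ depending on $\eta$, and then $\delta\le\eps^2$ depending on $\eps$. We fix $h$ with $\|h\|_{L^\infty}\le\delta$.

\subsection{Preparing the initial data}
The parameter $p$ ranges over the $\ell$-dimensional ball
$$B=\{p\in\cP_{\ell-1}:\|p\|\le2\eta\}.$$
Let $[f]$ be the coefficient of $y^{2\ell-2}$ in a polynomial $f$. Since $[\phi]\ne0$, we can define
$$T=T(p)=\frac{[\phi]}{[\phi+p]},\qquad \Phi_p(r)=T^\ell(\phi+p)\Big(\frac r{\sqrt T}\Big).$$
For $\eta$ small, $T\in[\frac12,2]$ and $|p|\le\frac14$ on $[0,2y_0]$. By the choice of $T$, the polynomials $\Phi_p$ and $\phi$ have the same coefficients in degrees $2\ell$ and $2\ell-2$. Hence $\Phi_p-\phi\in\cP_{\ell-2}$.

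Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[2\sqrt\eps,|\log\eps|]$ and supported in $[\sqrt\eps,2|\log\eps|]$. Put
$$u_*=\chi\,(\eps r^{-\gamma}\phi-r^{-2}),\qquad E=\chi r^{-\gamma}\cP_{\ell-2},\qquad \psi_p=\eps\chi r^{-\gamma}(\Phi_p-\phi)\in E .$$
Then $\dim E=\ell-1$. We consider the solution with datum $u_0=u_*+\psi_p+h$, that is,
\begin{equation}\label{eq:data}
v_0=\chi\,\eps\Phi_p+(1-\chi)r^\alpha+r^\gamma h,
\end{equation}
and we define $z$ by \eqref{eq:sim} with $T=T(p)$. By Lemma \ref{lem:cauchy} and dominated convergence, the set $\{(p,\tau):\tau<\tau_{\max}(p)\}$ is open in $B\times[0,\infty)$, and $z(\tau)\in L^2_\rho$ is continuous on it.

\begin{lemma}[Initial data]\label{lem:data}
For all $p\in B$:
\begin{itemize}
\item[(i)] $|v_0|\le r^\alpha+r^\gamma$.
\item[(ii)] $v_0\ge V_{\eps T^\ell/4}$ on $(0,2y_0\sqrt T)$.
\item[(iii)] The norms of $z(0)-\phi-p$ in $L^2_\rho$ and in $L^\infty(y_0/2,2y_0)$ are at most $\eta/2$.
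\end{itemize}
\end{lemma}

\begin{proof}
(i) On the support of $\chi$ we have $\eps r^{-\alpha}|\Phi_p|\le C\eps(\eps^{-\alpha/2}+|\log\eps|^{2\ell})\le1$, because $\alpha<2$. Also $|h|\le1$.

(ii) Let $a=\eps T^\ell/4$. On the given interval $\eps\Phi_p\ge2a$, so
$$v_0-r^\gamma h\ge\min(2a,r^\alpha)\ge V_{2a}.$$
The function $r^{-\gamma}(V_{2a}-V_a)=Q_{\lambda_{2a}}-Q_{\lambda_a}$ is continuous in $(r,T)$. It is positive for $r>0$ by Lemma \ref{lem:ground}, and equals $\lambda_a^{-1}-\lambda_{2a}^{-1}>0$ at $r=0$. Take $\delta$ smaller than its minimum over $r\in[0,3]$ and $T\in[\frac12,2]$.

(iii) Since $|h|\le\eps^2$,
$$|z(y,0)-\phi-p|\le C\big(1-\chi(\sqrt Ty)\big)\big(\eps^{-1}y^\alpha+1+y^{2\ell}\big)+C\eps y^\gamma .$$
This is $O(\eps)$ on $[y_0/2,2y_0]$. As $N+2\alpha=d-2$, its squared norm in $L^2_\rho$ is at most
$$C\big(\eps^{(d-6)/2}+\eps^{N/2}+\eps^{-2}e^{-|\log\eps|^2/16}+\eps^2\big),$$
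which tends to $0$ with $\eps$.
\end{proof}

\subsection{A priori estimates}
The following three statements concern the solutions with data \eqref{eq:data}. The first is proved in Section \ref{sec:energy}, and the other two in Section \ref{sec:max}.

\begin{proposition}[Energy estimate]\label{prop:energy}
Let $c\in[0,2]$. At every $\tau\in(0,\tau_{\max})$ at which $X\le1$,
\begin{align}
Y_c'&\le-2\|z_-\|^2+C\eps^2e^{-\kappa\tau},\label{eq:E1}\\
(X-Y_c)'&\ge2X-C\eps^2e^{-\kappa\tau}.\label{eq:E2}
\end{align}
\end{proposition}

\begin{proposition}[$L^\infty$ bound]\label{prop:bound}
Assume that $\|z(\tau)-\phi\|\le2\eta$ for $0\le\tau<\tau_1$, where $\tau_1\le\tau_{\max}$. Then $\|u(t)\|_{L^\infty}\le C_\eps(T-t)^{-2\ell/\alpha}$ for the corresponding times $t$.
\end{proposition}

\begin{proposition}[Convergence to the ground state]\label{prop:profile}
Assume moreover that $\tau_1=\infty$ and that $\|z(\tau)-c\phi\|\to0$ for some $c\in[\frac12,2]$. Then \eqref{eq:profile} holds with
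$$\lambda(t)=(c\eps/q_0)^{2/\alpha}(T-t)^{2\ell/\alpha}.$$
\end{proposition}

\subsection{Topological argument}

\begin{proposition}[A trapped solution]\label{prop:trapped}
There is $p\in B$ for which $\tau_{\max}=\infty$ and $\|z(\tau)-\phi\|\le2\eta$ for all $\tau\ge0$.
\end{proposition}

\begin{proof}
For $p\in B$, let $\tau^*(p)\in[0,\tau_{\max}]$ be the largest number such that
$$X-Y<\eta^2\quad\text{on }[0,\tau^*).$$

\emph{Step 1: bounds before the exit time.} By Lemma \ref{lem:data}(iii), $Y(0)\le\eta^2/4$. As long as $\tau<\tau^*$ and $Y\le\eta^2$, we have $X\le2\eta^2\le1$, and \eqref{eq:E1} gives $Y\le\eta^2/4+C\eps^2\le\eta^2/2$. By continuity,
$$Y\le\eta^2/2,\qquad X\le2\eta^2,\qquad \|z-\phi\|\le2\eta\qquad\text{on }[0,\tau^*).$$
It is therefore enough to find $p$ with $\tau^*(p)=\infty$. Suppose that there is none. Proposition \ref{prop:bound} and Lemma \ref{lem:cauchy}(i) then show that $\tau^*<\tau_{\max}$ for every $p$. In particular, $X-Y\ge\eta^2$ at $\tau^*$.

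\emph{Step 2: the exit is transverse.} We have $\eta^2\le X(\tau^*)\le9\eta^2<1$. The upper bound comes from Step 1 if $\tau^*>0$, and from Lemma \ref{lem:data}(iii) if $\tau^*=0$. By \eqref{eq:E2},
$$(X-Y)'\ge\eta^2-C\eps^2>0$$
on an interval to the right of $\tau^*$. So $X-Y<\eta^2$ before $\tau^*$, and $X-Y>\eta^2$ just after. Since $z$ is continuous in $(p,\tau)$, it follows that $\tau^*$ is continuous on $B$. Hence
$$G:B\to\cP_{\ell-1},\qquad G(p)=z_+(\tau^*(p)),$$
is continuous, and it never vanishes.

\emph{Step 3: Brouwer's theorem.} If $\|p\|=2\eta$, Lemma \ref{lem:data}(iii) gives $X(0)-Y(0)\ge\frac94\eta^2-\frac14\eta^2>\eta^2$. Then $\tau^*(p)=0$ and $\|G(p)-p\|\le\eta/2$, so that $\langle G(p),p\rangle>0$. On the other hand, the map $p\mapsto-2\eta G(p)/\|G(p)\|$ has a fixed point in $B$. At that point $\|p\|=2\eta$ and $\langle G(p),p\rangle<0$, a contradiction.
\end{proof}

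\subsection{Proof of Theorems \ref{thm:stable} and \ref{thm:higher}}
Take $p$ from Proposition \ref{prop:trapped}. Then $X+Y\le4\eta^2$ for all $\tau$, so Proposition \ref{prop:energy} always applies. Also $|b-1|\le\frac12$ if $\eta$ is small. Integrating \eqref{eq:E1} and \eqref{eq:E2} with $c=1$, we get
$$\int_0^\infty\big(X+\|z_-\|^2\big)\,d\tau<\infty .$$
Hence there are $\tau_n\to\infty$ and $c\in[\frac12,\frac32]$ such that $z(\tau_n)\to c\phi$ in $L^2_\rho$.

Now apply \eqref{eq:E1} and \eqref{eq:E2} with this $c$. The functions $Y_c$ and $X-Y_c$ are bounded, and they are monotone up to an integrable error in their derivatives. So both converge as $\tau\to\infty$, and so does $\|z-c\phi\|^2=(X-Y_c)+2Y_c$. Its limit is $0$, as the sequence $\tau_n$ shows.

Proposition \ref{prop:profile} now gives \eqref{eq:profile} with the stated speed. In particular $\lambda(t)\|u(t)\|_{L^\infty}\to\|Q\|_{L^\infty}>0$, so $T$ is the blowup time. This proves Theorem \ref{thm:higher} with $\psi=\psi_p$. If $\ell=1$, then $\psi_p=0$, and $u_0=u_*+h$ is an arbitrary point of the ball of radius $\delta$ around $u_*$. This proves Theorem \ref{thm:stable}. \qed

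\section{Energy estimate}\label{sec:energy}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
For $j\in\{0,1\}$ put $q=c\phi+(1+j)z_+\in\cP_\ell$, so that
$$z-q=z_-+(b-c)\phi-jz_+ .$$
By \eqref{eq:XY} and \eqref{eq:z},
$$\frac12(Y_c-jX)'=\langle\partial_\tau z,z-q\rangle=\langle\cL z,z-q\rangle+\mu\int_0^\infty y^{-2-2\alpha}z^3(q-z)\,\rho\,dy .$$
The operator $\cL$ is symmetric, preserves $\cP_{\ell-1}$ and annihilates $\phi$. Hence Lemma \ref{lem:gap} gives
$$\langle\cL z,z-q\rangle=\langle\cL z_-,z_-\rangle-j\langle\cL z_+,z_+\rangle\le-\|z_-\|^2-jX .$$
Since $X\le1$ and $c\in[0,2]$, the polynomial $q$ lies in a bounded subset of the finite dimensional space $\cP_\ell$. So $|q|\le C(1+y^{2\ell})$. By \eqref{eq:young}, the nonlinear term is at most
$$C\mu\int_0^\infty y^{N-3-2\alpha}(1+y^{8\ell})e^{-y^2/4}\,dy\le C\eps^2e^{-\kappa\tau},$$
where we used $N-2-2\alpha>0$ and \eqref{eq:mu}. The choice $j=0$ gives \eqref{eq:E1}, and $j=1$ gives \eqref{eq:E2}.
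\end{proof}

\section{Maximum principle}\label{sec:max}

\subsection{$L^\infty$ bounds}
The constant $1$ is a supersolution of \eqref{eq:u}, so $r^\alpha+r^\gamma$ is a supersolution of \eqref{eq:v}. Both $v$ and $-v$ solve \eqref{eq:v}. Lemma \ref{lem:comp}, applied to $\pm v-r^\alpha-r^\gamma$, and Lemma \ref{lem:data}(i) therefore give
\begin{equation}\label{eq:rough}
|v|\le r^\alpha+r^\gamma,\qquad\text{that is,}\qquad -1-2r^{-2}\le u\le1,
\end{equation}
as long as the solution exists. With this bound, $L^2$ control becomes pointwise control away from the origin.

\begin{lemma}[Pointwise estimate]\label{lem:point}
Assume that $\|z-\phi\|\le2\eta$ on $[0,\tau_1)$. Let $c\in[0,2]$, $\zeta=z-c\phi$ and $\theta\in C_0^\infty((0,\infty))$. Then, for $\tau<\tau_1$,
$$\|\theta\zeta(\tau)\|_{L^\infty}\le e^{-\tau}\|\theta\zeta(0)\|_{L^\infty}+C_\theta\int_0^\tau e^{-\sigma}\big(1+\sigma^{-3/4}\big)\Big(\|\zeta(\tau-\sigma)\|+\eps e^{-\kappa(\tau-\sigma)/2}\Big)d\sigma .$$
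\end{lemma}

\begin{proof}
Put $\beta(y)=\frac{N-1}y-\frac y2$ and $F=\mu y^{-2-2\alpha}z^3$. Since $\cL\phi=0$, the function $\theta\zeta$, extended by zero to $\R$, solves
$$(\partial_\tau-\partial_y^2+1)(\theta\zeta)=\partial_yf_1+f_0-\theta F,$$
where
$$f_1=(\beta\theta-2\theta')\zeta,\qquad f_0=\big(\theta''-(\beta\theta)'+(\ell+1)\theta\big)\zeta .$$
Clearly $\|f_0\|_{L^2(\R)}+\|f_1\|_{L^2(\R)}\le C_\theta\|\zeta\|$. By \eqref{eq:rough}, $\eps s^{\kappa/2}|z|\le y^\alpha(1+2y^2)$. Hence $|\theta F|\le C_\theta\,\eps s^{\kappa/2}z^2$, and
$$\|\theta F\|_{L^1(\R)}\le C_\theta\,\eps e^{-\kappa\tau/2}.$$
The heat kernel $k_\sigma$ on $\R$ satisfies $\|k_\sigma\|_{L^2}\le C\sigma^{-1/4}$, $\|k_\sigma'\|_{L^2}\le C\sigma^{-3/4}$ and $\|k_\sigma\|_{L^\infty}\le C\sigma^{-1/2}$. Duhamel's formula gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Apply Lemma \ref{lem:point} with $c=1$ and a fixed $\theta$ supported in $[y_0/2,2y_0]$, with $\theta(y_0)=1$. Together with Lemma \ref{lem:data}(iii), it gives $|z(y_0,\tau)-\phi(y_0)|\le C(\eta+\eps)\le\frac14$. Therefore
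$$v\ge\tfrac12\eps s^\ell\qquad\text{on the parabola }r=y_0\sqrt s .$$
Let $a(t)=\eps s^\ell/4$. Since $a'<0$ and $\partial_aV_a\ge0$, the function $V_{a(t)}$ is a subsolution of \eqref{eq:v}. It lies below $v$ on the parabola, because $V_a\le a$. It lies below $v$ at $t=0$ by Lemma \ref{lem:data}(ii), and both functions vanish on the axis. By Lemma \ref{lem:comp}, $v\ge V_{a(t)}$ for $r\le y_0\sqrt s$. In this region, then,
$$1\ge u\ge Q_{\lambda_{a(t)}}\ge-C_\eps s^{-2\ell/\alpha}.$$
For $r\ge y_0\sqrt s$, \eqref{eq:rough} gives $|u|\le1+2/(y_0^2s)$. The result follows, since $s\le2$ and $2\ell/\alpha>1$.
\end{proof}

\subsection{Convergence to the ground state}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
Let $a(t)=c\eps s^\ell$, so that $\lambda(t)=\lambda_{a(t)}$. We must show that
$$U(\xi,t)=\lambda(t)\,u\big(\sqrt{\lambda(t)}\,\xi,t\big)$$
converges to $Q(\xi)$ uniformly on $\R_+$ as $t\to T$.

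\emph{Step 1: boundary values.} By Lemma \ref{lem:point} and dominated convergence, $z(y,\tau)\to c\phi(y)$ for every $y>0$. Fix $0<\nu\le(\ell+1)^{-1/2}$. On the parabola $r=\nu\sqrt s$ we have $v/a\to\phi(\nu)$. We also have $V_a/a\to1$ there, because $r^\alpha/a$ is a constant multiple of $s^{-\kappa/2}$. Finally, $|\phi(\nu)-1|\le C\nu^2$. So there are a constant $K\ge\ell$, \emph{independent of $\nu$}, and a time $t_\nu\in(0,T)$ such that
\begin{equation}\label{eq:lateral}
|v-V_a|\le K\nu^2a\qquad\text{for }r=\nu\sqrt s,\quad t\ge t_\nu .
\end{equation}

\emph{Step 2: a barrier.} We work in $\Omega=\{t_\nu<t<T,\ 0<r<\nu\sqrt s\}$. Let $g$ be either of the functions $\pm(v-V_{a(t)})$. Where $g>0$, the difference of the cubic terms has the favourable sign, and so
$$\partial_tg-\Delta_Ng\le|a'|\,\partial_aV_a\le\ell c\eps s^{\ell-1}.$$
For $0\le j\le\ell$, the polynomial $\Psi_j=s^j(2\nu^2s-r^2)$ satisfies in $\Omega$
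$$\nu^2s^{j+1}\le\Psi_j\le2\nu^2s^{j+1},\qquad (\partial_t-\Delta_N)\Psi_j\ge\big(2N-2(j+1)\nu^2\big)s^j\ge s^j .$$
Put $\Psi=c\eps(K\Psi_{\ell-1}+M\Psi_\ell)$, with $M>0$ so large that $\Psi\ge|g|$ at $t=t_\nu$. Then $(\partial_t-\Delta_N)\Psi\ge\ell c\eps s^{\ell-1}$. Moreover $g\le\Psi$ on the parabola by \eqref{eq:lateral}, and $g=0$ on the axis. Lemma \ref{lem:comp}, applied to $g-\Psi$, yields
$$|v-V_a|\le\Psi\le2\nu^2(K+Ms)\,a\qquad\text{in }\Omega .$$

Fix $\xi>0$. Since $\lambda=o(s)$, the point $(\sqrt\lambda\,\xi,t)$ belongs to $\Omega$ for $t$ close to $T$. At this point,
$$|U(\xi,t)-Q(\xi)|=q_0\,\xi^{-\gamma}\,\frac{|v-V_a|}{a}\le2q_0\,\xi^{-\gamma}\nu^2(K+Ms).$$
Letting $t\to T$ and then $\nu\to0$, we find that $U(\xi,t)\to Q(\xi)$ for every $\xi>0$.

\emph{Step 3: uniformity.} For $t$ close to $T$, the functions
$$(\xi,\sigma)\mapsto\lambda(t)\,u\big(\sqrt{\lambda(t)}\,\xi,\ t+\lambda(t)\sigma\big),\qquad -1\le\sigma\le0,$$
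solve \eqref{eq:u}, and they are uniformly bounded by Proposition \ref{prop:bound}. The interior gradient estimate for the heat equation in $\R^{d+2}$ (recalled in Appendix \ref{app}) shows that the $U(\cdot,t)$ are uniformly Lipschitz on each interval $[0,R]$. So $U(\cdot,t)\to Q$ uniformly on $[0,R]$. For $\xi\ge R$, \eqref{eq:rough} and Lemma \ref{lem:ground} give $|U-Q|\le\lambda+3R^{-2}$. As $R$ is arbitrary, the proof is complete.
\end{proof}

\section{Existence of the ground state}\label{sec:ground}

\begin{proof}[Proof of Lemma \ref{lem:ground}]
Near $\xi=0$, the function $Q$ is obtained by the contraction principle from
$$Q(\xi)=-1+m\int_0^\xi x^{-d-1}\int_0^x\sigma^{d+1}\big(3Q^2+\sigma^2Q^3\big)(\sigma)\,d\sigma\,dx .$$
Put $W=1+\xi^2Q$ and $V=\xi^\alpha W$. They are steady states of \eqref{eq:w} and \eqref{eq:v}, so
\begin{equation}\label{eq:ode}
\xi^{d-3}W'=-m\int_0^\xi x^{d-5}W(1-W^2)\,dx,\qquad \xi^{N-1}V'=m\int_0^\xi x^{N-3-2\alpha}V^3\,dx .
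\end{equation}
For small $\xi>0$ we have $0<W<1$. As long as this holds, \eqref{eq:ode} gives $W'<0<V'$, so $W$ can reach neither $1$ nor $0$. Hence the solution is global, and $0<W<1$ and $W'<0<V'$ on $(0,\infty)$. In particular $-\xi^{-2}<Q<0$, and $Q$ is bounded.

Let $W_\infty\in[0,1)$ be the limit of $W$. By \eqref{eq:ode}, $\xi W'\to-\frac m{d-4}W_\infty(1-W_\infty^2)$. This limit must vanish because $W$ is bounded, so $W_\infty=0$.

Since $V$ increases and $N-2-2\alpha>0$, the second identity in \eqref{eq:ode} gives $V'/V^3\le C\xi^{-1-2\alpha}$. If $V$ were unbounded, integration over $(\xi,\infty)$ would give $V^{-2}\le C\xi^{-2\alpha}$, that is, $W^2\ge1/C$. This contradicts $W_\infty=0$. So $V$ increases to a limit $q_0\in(0,\infty)$.

Finally, with $\xi=r/\sqrt{\lambda_a}=(q_0r^\alpha/a)^{1/\alpha}$, we have
$$V_a(r)=r^\alpha W(\xi)=\frac a{q_0}V(\xi),\qquad q_0\,\partial_aV_a=V-\frac{\xi V'}\alpha=-\frac{\xi^{\alpha+1}W'}\alpha\in(0,q_0).$$
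The remaining claims follow from these two formulas.
\end{proof}

\appendix

\section{The Cauchy problem}\label{app}

We use the interior estimates for the heat equation \cite{LSU}. If $U$ and $f=\partial_tU-\Delta U$ are bounded by $M$ in a parabolic cylinder, then in any smaller one $U$ and $\nabla U$ are bounded in a parabolic H\"older norm by a constant times $M$. If $f$ is also bounded by $M$ in a H\"older norm, then the same holds for $\partial_tU$ and $\nabla^2U$.

\begin{proof}[Proof of Lemma \ref{lem:cauchy}]
Write \eqref{eq:u} on $\R^{d+2}$ as $\partial_tu=\Delta u+f(x,u)$, with $f=-3mu^2-m|x|^2u^3$. For a bounded solution, $f=O(1+|x|^2)$. Duhamel's formula and the interior estimates on unit balls then give (iii).

Replace $|x|^2$ by $\min(|x|^2,n)$. The resulting problem is locally well posed in $L^\infty$ by the contraction principle. Comparison with $\pm M(t)$, where $M'=3mM^2$ and $M(0)=\|u_0\|_{L^\infty}$, shows that its solution exists and is bounded by $2\|u_0\|_{L^\infty}$ for $t\le(6m\|u_0\|_{L^\infty})^{-1}$. By the interior estimates, a subsequence converges locally uniformly for $t>0$ as $n\to\infty$. The limit satisfies Duhamel's formula by dominated convergence. The existence time depends only on $\|u_0\|_{L^\infty}$, which gives (i).

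Next, $\partial_uf\le6m|u|$. So the difference of two solutions $u,\hat u$ bounded by $M$ solves a linear heat equation whose potential is at most $6mM$. By the maximum principle,
$$|u(t)-\hat u(t)|\le e^{6mMt}e^{t\Delta}|u_0-\hat u_0| .$$
This gives uniqueness and, together with (i), it gives (ii).
\end{proof}

With $\hat u=0$, the last inequality shows that polynomial decay of $u_0$ persists as long as $u$ is bounded. The blowup time is therefore the same in $L^\infty$ and in the weighted spaces of \cite{BDG}.

\end{document}
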